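\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\title{Weakly finite beta-expansions with negative bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fin}{\operatorname{Fin}}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Barge, every Pisot number has the weak finiteness property, and the tiling flow of its beta-substitution has pure discrete spectrum.
We prove both statements in the base $-\beta$ for all but finitely many Pisot numbers $\beta$ in any compact interval contained in $(\frac{1+\sqrt5}{2},2]$, $(2,3]$ or $(3,\infty)$.
We also prove them for all Pisot numbers with a non-real conjugate that satisfy a condition on two digits of the expansion of the left endpoint.
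\end{abstract}

\section{Introduction}
A base $\beta>1$ has Property~(F) of Frougny and Solomyak~\cite{FS} if all nonnegative elements of $\Z[\beta^{-1}]$ have finite greedy expansions.
Hollander~\cite{Hol} introduced the weaker Property~(W), which only asks that they be differences of two numbers with finite expansions, the subtracted one being arbitrarily small.
For Pisot units, Akiyama~\cite{Aki} showed that (W) is equivalent to the tiling property of the associated Rauzy fractals.
After partial results such as~\cite{ARS}, Barge~\cite{Bar} proved that every Pisot number satisfies~(W) and gives a tiling flow with pure discrete spectrum.

We consider the same problem for the $(-\beta)$-expansions of Ito and Sadahiro~\cite{IS}, which are generated by
\[
T_{-\beta}(x)=-\beta x-\lfloor-\beta x-\ell_\beta\rfloor \quad\text{on } [\ell_\beta,\ell_\beta+1),\qquad \ell_\beta=\tfrac{-\beta}{\beta+1}.
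\]
Let $\Fin(-\beta)$ be the set of numbers with finite $(-\beta)$-expansion.
Kr\v{c}m\'arikov\'a, Steiner and V\'avra~\cite{KSV} decided Property~($-$F), i.e., the equality $\Fin(-\beta)=\Z[\beta^{-1}]$, for cubic Pisot units and for two families of arbitrary degree.
This property fails often, for instance whenever $\beta$ has a negative conjugate~\cite{MPV}.
We say that $\beta$ has \emph{Property~($-$W)} if, for every $x\in\Z[\beta^{-1}]$, there are $y\in\Fin(-\beta)$ arbitrarily close to~$0$ with $x+y\in\Fin(-\beta)$.

Barge's proof uses that every branch of the $\beta$-transformation increases from the fixed point~$0$, so it does not apply to~$T_{-\beta}$.
His theorem really depends on the transformation: Kalle and Steiner~\cite{KS} showed that weak finiteness fails for the symmetric $\beta$-transformation when $\beta$ is the Tribonacci number.

We prove a stronger property than~($-$W).
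Regard $T_{-\beta}$ as a map of~$\R/\Z$, and call a statement \emph{generic} if it holds on a dense open set.
We say that $\beta$ has the \emph{coincidence property}, or Property~($-$C), if for every $\delta\in\Z[\beta^{-1}]$ and generic~$x$ there is some $n$ with $T_{-\beta}^n(x+\delta)=T_{-\beta}^n(x)$.
For non-integer Pisot numbers above the golden ratio, this implies both Property~($-$W) and pure discrete spectrum; see Proposition~\ref{p:cons}.

\begin{theorem}\label{t:main}
For every $\varepsilon>0$, all but finitely many Pisot numbers in
\[
\big[\tfrac{1+\sqrt5}{2}+\varepsilon,\,2\big]\cup[2+\varepsilon,\,3]\cup[3+\varepsilon,\,1/\varepsilon]
\]
have Property~($-$C).
\end{theorem}

For example, let $m\ge1$ be fixed. The roots $\beta>1$ of $x^d-mx^{d-1}-\dots-mx-m$ increase to $m+1$, hence they have Property~($-$W) for all large~$d$.
By~\cite{KSV}, they do not have Property~($-$F) for any $d>5$.

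The second theorem is explicit, and it is uniform in the size and in the degree of~$\beta$.

\begin{theorem}\label{t:digits}
Let $\beta$ be a Pisot number with a non-real conjugate, and let $d_1d_2d_3\cdots$ be the $(-\beta)$-expansion of~$\ell_\beta$.
If $2\le d_2\le d_1-3$ and $1\le d_3\le d_1-2$, then $\beta$ has Property~($-$C).
\end{theorem}

The real numbers in $[n,n+1]$ that violate this digit condition form a set of measure $O(1/n)$.
Neither theorem requires $\beta$ to be a unit or the associated substitution to be irreducible.
We do not obtain the full analogue of Barge's theorem: we neither determine the finite sets in Theorem~\ref{t:main} nor know whether they are empty.

In Section~\ref{s:rel}, we show that a failure of~($-$C) produces a finite linear relation between the discontinuities of several orbits.
The construction uses maximal families of non-coinciding orbits, as in the work of Barge with Diamond~\cite{BD} and Kwapisz~\cite{BK}.
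For self-affine tiles, a link between multiple tilings and linear dependence goes back to Gr\"ochenig and Haas~\cite{GH}.
In Section~\ref{s:opt}, we examine a term of the relation that is extremal for the Galois conjugates.
This gives a criterion for~($-$C), from which Theorem~\ref{t:digits} follows.
The criterion resembles the unique representation property for extreme points of fractals, which Cobo, Guti\'errez-Romo and Maass~\cite{CGM} use for a different purpose.
Theorem~\ref{t:main} is proved in Section~\ref{s:conv}.

\section{$(-\beta)$-expansions}\label{s:pre}
From now on, $\beta>\frac{1+\sqrt5}{2}$ is a non-integer Pisot number, $\lambda=-\beta$, $K=\Q(\beta)$ and $x_*=\frac1{\beta+1}$.
The map $x\mapsto x_*-x$ conjugates $T_{-\beta}$ to
\[
T:\,(0,1]\to(0,1],\qquad x\mapsto\lambda x+\lfloor\beta x\rfloor+1,
\]
and increases every digit by~$1$; see~\cite{LS}.
We identify $(0,1]$ with~$\R/\Z$.
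Continuity always refers to the circle, so the only discontinuity of $T$ is the point~$1$.

For a digit $k\in\{1,\dots,\lfloor\beta\rfloor+1\}$, let $B_k=(\frac{k-1}{\beta},\frac k\beta)\cap(0,1)$.
For a word $u=u_1\cdots u_n$, set
\[
f_u(x)=\lambda^nx+\sum_{i=1}^nu_i\lambda^{n-i},\qquad
Z(u)=\{x\in(0,1):T^{i-1}x\in B_{u_i}\text{ for }1\le i\le n\}.
\]
The \emph{cylinder} $Z(u)$ and the \emph{follower} $J(u)=f_u(Z(u))$ are open intervals.
The word $u$ is \emph{admissible} if $J(u)\neq\emptyset$, and \emph{full} if $J(u)=(0,1)$.
All digits except the largest one are full, and the follower of the largest one is $(T1,1)$.
Since $J(uk)=f_k(J(u)\cap B_k)$, we have
\begin{equation}\label{e:mono}
J(u)\subseteq J(u')\ \Longrightarrow\ J(uv)\subseteq J(u'v).
\end{equation}
In particular, $J(uv)\subseteq J(v)$, with equality if $u$ is full.

The \emph{one-sided itineraries} of $x\in[0,1]$ are the limits of the digit sequences of points tending to $x$ from one side.
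For $x\in K$, they are eventually periodic and the orbit of $x$ is finite, because the successive images have bounded conjugates and bounded denominators.
Let $\mathbf c$ be the left itinerary of~$1$.
The \emph{critical suffix} of a word is its longest suffix that is a prefix of~$\mathbf c$.
If $u$ is admissible, then
\begin{equation}\label{e:crit}
J(u)=J(v),\quad\text{where $v$ is the critical suffix of $u$.}
\end{equation}
Indeed, write $u=ku'$.
Either $Z(u')\subseteq J(k)$, and then $J(u)=J(u')$, or $k$ is the largest digit and $T1\in Z(u')$, and then $u$ is a prefix of~$\mathbf c$.

The following lemma allows us to extend any word with a long follower to a full word.

\begin{lemma}\label{l:full}
Let $b>\frac{1+\sqrt5}{2}$ be a Pisot number, possibly an integer, and let $\eta>0$.
There is an $M$ such that, for all $\beta$ in a neighbourhood of~$b$, every subinterval of $(0,1)$ of length at least~$\eta$ contains $\overline{Z(v)}$ for some full word $v$ of length~$M$.
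\end{lemma}

\begin{proof}
Consider first the base~$b$.
As $b^2>b+1$, the fixed point $x_*\in B_1$ has a preimage in~$B_2$.
Taking successive preimages of the latter in $B_1$, we find one, say~$y$, outside the finite orbit of~$1$.
By \cite[Theorem~2.2]{LS}, every interval is mapped onto $(0,1]$ by some iterate of~$T$, so the iterated preimages $y'$ of $y$ are dense.
Their orbits avoid the endpoints of the~$B_k$.
Hence each $y'$ lies in a cylinder $Z(u)$ with $f_u(y')=x_*$.

For $\beta$ close to~$b$, the follower $J(u)$ contains an interval of fixed radius around~$\frac1{\beta+1}$.
This interval contains $Z(1^n)$ for all large~$n$, independently of~$\beta$.
Then $u1^n$ is full, and its cylinder is short and close to~$y'$.
It remains to apply this to a finite $\eta/4$-dense set of points~$y'$.
\end{proof}

The orbit of $1$ cuts $(0,1)$ into finitely many intervals.
The \emph{$(-\beta)$-substitution} maps such an interval $I$ to the list of intervals traversed by $T^2x$ when $x$ runs through~$I$.
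It is primitive by Lemma~\ref{l:full}, and its expansion factor is~$\beta^2$.

\begin{proposition}\label{p:cons}
If $\beta$ has Property~($-$C), then it has Property~($-$W), and the tiling flow of the $(-\beta)$-substitution has pure discrete spectrum.
\end{proposition}

\begin{proof}
The set $\Fin(-\beta)$ consists of the numbers $\lambda^ky$ with $k\in\Z$ and $T_{-\beta}^n(y)=0$ for some~$n$.
For ($-$W), we may thus assume that $|x|$ is small.
By~($-$C), there are intervals arbitrarily close to~$0$ on which $T_{-\beta}^n(x+y)=T_{-\beta}^n(y)$ holds for a fixed~$n$.
By Lemma~\ref{l:full}, each of them contains an iterated preimage $y$ of~$0$.
Then $y$ and $x+y$ lie in $\Fin(-\beta)$.

For a primitive substitution with Pisot expansion factor, pure discrete spectrum is equivalent to overlap coincidence~\cite{Sol,LMS}.
This means that any two overlapping tiles, taken from a tiling and from its translate by a return vector, contain a common tile after sufficiently many inflations.
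Here all tile lengths and all endpoints of prototiles are in~$\Z[\beta]$.
Therefore a point of an overlap has positions $x$ and $x+\delta$ in the two prototiles, with $\delta\in\Z[\beta]$.
After $n$ inflations, the positions are $T^{2n}x$ and $T^{2n}(x+\delta)$, so ($-$C) gives a common tile.
\end{proof}

\section{Linear relations}\label{s:rel}
For $x,y\in\R/\Z$, write $x\sim y$ if $T^nx=T^ny$ for some~$n$.
In this section, we prove the following proposition.

\begin{proposition}\label{p:rel}
Suppose that $\beta$ does not have Property~($-$C).
Then there are $x_1,\dots,x_m,L\in K$ with $L>0$ and $[x_a,x_a+L]\subset(0,1)$, a number $R>0$, and $1$-periodic functions $\mu_n:\R\to\Q$, $n\ge0$, whose supports lie in~$K$ and are finite modulo~$1$, such that the following hold.
\begin{enumerate}
\item[(i)] $x_a+t\not\sim x_{a'}+t$ for $a\ne a'$ and $t\in(0,L)\setminus K$.
\item[(ii)] For large $n$, we have $\sum_{a=1}^m\mu_n(x_a+t)=0$ whenever $R\beta^{-n}<t<L-R\beta^{-n}$.
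\item[(iii)] If $l\le n$ and $T^l$ is continuous on a neighbourhood of $[y-R\beta^{-n},y+R\beta^{-n}]$, then $\mu_n(y)=(-1)^l\mu_{n-l}(T^ly)$.
\item[(iv)] The sequence of functions $v\mapsto\mu_n(\lambda^{-n}v)$ on $[-R,R]$ is eventually periodic.
\item[(v)] For infinitely many $n$, the function $\mu_n$ is not identically zero on $(x_1,x_1+L)$.
\end{enumerate}
\end{proposition}

Let $A$ be the group algebra of $(K,+)$ over~$\Q$, with monomials $z^t$, $t\in K$.
Let $F$ be its field of fractions, and let $\varphi$ be the automorphism of $F$ with $\varphi(z^t)=z^{\lambda t}$.
Let $W$ be the $F$-vector space with basis $[x]$, $x\in K/\Z$.
For a finite sum $\Gamma=\sum c_{s,x}z^s[x]$ with $c_{s,x}\in\Q$, define the \emph{slice} at $t\in\R$ by
\[
\Gamma(t)=\sum_{s<t}\sum_x c_{s,x}\,\langle x+t-s\rangle ,
\]
a formal linear combination of points $\langle y\rangle$ of~$\R/\Z$.
We call $\Gamma$ a \emph{chain} if $\Gamma(t)=0$ for large~$t$.
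The chains are the $\Q$-linear combinations of the \emph{segments} $z^s[x+s]-z^{s'}[x+s']$.
For $s<s'$, such a segment has the slice $\langle x+t\rangle$ at $t\in(s,s']$, and $0$ elsewhere.
Since $(1-z)[x]$ is a segment, every element of $W$ becomes a chain after multiplication by a nonzero element of~$A$.

Extend $T$ linearly to slices.
A chain $\Gamma$ is \emph{null} if for generic $t$ there is an $n$ with $T^n\Gamma(t)=0$.
The null chains form an $A$-module, since $(z^s\Gamma)(t)=\Gamma(t-s)$.
Let $\mathcal N\subseteq W$ be its $F$-span.

Every chain $\Gamma\in\mathcal N$ is null.
Indeed, $g\Gamma$ is null for some $g=1+\sum_{s\ge s_0}c_sz^s\in A$ with $s_0>0$.
If the slices of $\Gamma$ are annihilated by iterates of $T$ for generic $t<t_0$, then the same follows for generic $t<t_0+s_0$, and we can start with $t_0$ to the left of all exponents of~$\Gamma$.

Put $e=[1]-[T1]$.

\begin{lemma}\label{l:e}
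If $e\in\mathcal N$, then $\beta$ has Property~($-$C).
\end{lemma}

\begin{proof}
The numbers $\delta$ such that $x\sim x+\delta$ for generic $x$ form a group $H\supseteq\Z$.
As $(1-z)e$ is null, we have $\lambda\in H$.
Let $\delta\in H\cap(0,1)$.
Applying $T$ to $x$ and $x+\delta$ for $x\in(0,1-\delta)$, we get that $y\sim y+\lambda\delta$ for generic $y$ in some arc.
Finitely many translates of this arc by multiples of $\lambda$ cover the circle, thus $\lambda\delta\in H$.
Hence $\lambda H\subseteq H$ and $\Z[\beta]\subseteq H$.
Finally, $T(x+\delta)-Tx$ is piecewise constant with values in $\lambda\delta+\Z[\beta]$, so $\lambda\delta\in H$ implies $\delta\in H$.
\end{proof}

Define two $\varphi$-semilinear maps of $W$ by
\begin{equation}\label{e:sigma}
S[x]=[Tx],\qquad \sigma[x]=[Tx]+\varphi\Big(\frac{z^{1-x}}{1-z}\Big)\,e\qquad(x\in K\cap(0,1]).
\end{equation}
For $0\le x<y\le1$, a direct calculation gives
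\[
\sigma\big(z^s[x]-z^{s+y-x}[y]\big)=z^{\lambda s}[\lambda x]-z^{\lambda(s+y-x)}[\lambda y].
\]
Every segment is, up to sign, a sum of segments of this form.
Therefore $\sigma$ maps chains to chains, and $(\sigma\Gamma)(\lambda t)=-T\Gamma(t)$ for all but finitely many~$t$.
It follows that $\sigma^{-1}(\mathcal N)=\mathcal N$.

Let $\Omega=\{T^n1:n\ge0\}$, and let $V$ be the finite-dimensional space spanned by the $[x]-[y]$ with $x,y\in\Omega$.
It is spanned by the $S^ne$, $n\ge0$.
As $\sigma-S$ takes its values in $Fe$, the space $V$ is $\sigma$-invariant and is also spanned by the~$\sigma^ne$.

The \emph{jump} $j_n(t)=[T^n(t+)]-[T^n(t-)]$ is zero unless $T^it=1$ for some $i<n$.
In that case, $T^nt$ and both one-sided limits lie in~$\Omega$, so $j_n(t)\in V$.
For $\Gamma=z^s[s]-z^{s'}[s']$ with $s<s'$, we have
\begin{equation}\label{e:jumps}
\begin{split}
\sigma^n\Gamma-S^n\Gamma={}&\sum_{s<t<s'}z^{\lambda^nt}j_n(t)\\
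&+z^{\lambda^ns}\big([T^n(s+)]-[T^ns]\big)+z^{\lambda^ns'}\big([T^ns']-[T^n(s'-)]\big).
\end{split}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:rel}]
By Lemma~\ref{l:e}, there is a nonzero $F$-linear form $r$ on $V$ that vanishes on $V\cap\mathcal N$.
After scaling, all $r([x]-[y])$, $x,y\in\Omega$, are in $A$ and have their exponents in some interval $[-R,R]$.
Define $\mu_n$ by the locally finite sum
\[
\sum_y\mu_n(y)\,z^y=\sum_{t\in\R}z^t\,\varphi^{-n}\big(r(j_n(t))\big).
\]
The value $\mu_n(y)$ depends only on the jumps at distance at most $R\beta^{-n}$ from~$y$.
As $j_n(t)=(-1)^lj_{n-l}(T^lt)$ when $T^l$ is continuous near~$t$, we obtain~(iii).

For (iv), set $G_n(v)=T^n(\lambda^{-n}v)$, and let $\eta>0$ be smaller than all distances between distinct points of $\Omega$ on the circle.
By induction, $G_n(v)=c_n^\pm+v$ for $0<\pm v\le\eta$, with $c_n^\pm\in\Omega$, and the pair $(c_n^+,c_n^-)$ determines the next one.
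Hence $G_n$ is eventually periodic in $n$ on $[-\eta,\eta]$.
Since $G_{n+k}(v)=T^kG_n(\lambda^{-k}v)$, the same holds on $[-3R,3R]$.
This restriction and the parity of $n$ determine $\mu_n(\lambda^{-n}v)$ for $|v|\le R$.

We now choose the~$x_a$.
A \emph{frame} consists of an open interval $I$ and numbers $x_1,\dots,x_m\in K$ that are congruent modulo~$\Z[\beta]$ and satisfy $x_a+t\not\sim x_{a'}+t$ for all $a\ne a'$, $t\in I\setminus K$.
The differences $T^n(x_a+t)-T^n(x_1+t)$ lie in $\Z[\beta]\cap(-1,1)$.
For large~$n$, uniformly in~$t$, their conjugates are bounded in terms of~$\beta$, so they lie in a finite set $D$ depending only on~$\beta$.
Thus $m\le\#D$, and we consider only frames with maximal~$m$.

Let $(x_a)$ and $(x'_a)$ be two such frames on the same interval, in the same class modulo~$\Z[\beta]$.
By maximality, every subinterval contains a point $t\notin K$ where a given $x'_{a'}+t$ is equivalent to one of the $x_a+t$, and this equivalence persists near~$t$.
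Different indices $a'$ give different indices~$a$.
Hence, for generic~$t$,
\begin{equation}\label{e:frames}
T^n\Big(\sum_a\langle x_a+t\rangle-\sum_a\langle x'_a+t\rangle\Big)=0\quad\text{for some }n.
\end{equation}

Fix a frame. Shrinking $I$ and reducing the $x_a$ modulo~$1$, we may assume that $x_a+I\subset(0,1)$ for all~$a$.
By Lemma~\ref{l:full}, the number of $t\in I$ with $T^n(x_1+t)=x_*$ tends to infinity with~$n$.
Two of these points $t$, which are in~$K$, give the same tuple $(T^n(x_a+t))_a$.
After a translation, they are $0$ and $L>0$.
Then (i) holds, and for large $n$ we have
\[
T^nx_a=T^n(x_a+L)\ \text{ for all } a,\qquad L_n:=\lambda^nL\in\Z[\beta].
\]
For $\Gamma=\sum_a([x_a]-z^L[x_a+L])$, we can therefore write
\[
\Gamma_n:=\sigma^n\Gamma=(1-z^{L_n})\sum_a[T^nx_a]+E_n,\qquad E_n=\sigma^n\Gamma-S^n\Gamma\in V.
\]
Choose an even $p>0$ with $T^{n+p}x_a=T^nx_a$ for all $a$ and all large~$n$.
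The chains $\Gamma_n+z^{L_n}\Gamma_{n+p}$ and $\Gamma_{n+p}+z^{L_{n+p}}\Gamma_n$ are supported on the same interval.
Up to the sign $(-1)^n$, both are piecewise given by frames, all in the same class modulo~$\Z[\beta]$.
By~\eqref{e:frames}, their difference
\[
(1-z^{L_{n+p}})E_n-(1-z^{L_n})E_{n+p}
\]
is null, thus $(1-z^{L_{n+p}})\,r(E_n)=(1-z^{L_n})\,r(E_{n+p})$ in~$A$.

As $\beta^p$ is irrational, $1-z^{L_{n+p}}$ is not a zero divisor in the group algebra of $K/L_n\Z$.
Hence the coefficients of $\varphi^{-n}(r(E_n))$ add up to zero on each class modulo~$L$.
By~\eqref{e:jumps}, its exponents lie in $[-R\beta^{-n},L+R\beta^{-n}]$.
A number $t$ as in (ii) is the only element of its class in this interval, and the coefficient of $z^t$ is $\sum_a\mu_n(x_a+t)$.
This proves~(ii).

For (v), suppose first that $\mu_n=0$ for all large~$n$, and set $g_n(x)=r(\sigma^n[x]-S^n[x])$.
Apply \eqref{e:jumps} with $s=x$ and $s'=x+1$.
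It shows that $z^x(1-z)\varphi^{-n}(g_n(x))$ is in~$A$, has its exponents within $R\beta^{-n}$ of $[x,x+1]$, and has coefficient sum $\mu_n(y)=0$ on each class $y+\Z$.
Therefore $g_n(x)\in A$, with exponents in $[-R,R]$.
By~\eqref{e:sigma}, we have
\[
g_{n+1}(x)-g_n(Tx)=\varphi^{n+1}\Big(\frac{z^{1-x}}{1-z}\Big)\,r(\sigma^ne).
\]
The right-hand sides for $x=\frac12$ and $x=1$ differ by the factor $z^{\lambda^{n+1}/2}$, thus $r(\sigma^ne)=0$ for all large~$n$.
The map induced by $\sigma$ on $V/(V\cap\mathcal N)$ is injective, hence bijective, so the $\sigma^ne$ with large $n$ span this quotient.
We get $r=0$, a contradiction.

Thus $\mu_n\ne0$ for infinitely many~$n$.
Take a full word $w$ with $Z(w)\subset(x_1,x_1+L)$.
The map $T^{|w|+1}$ is continuous on $Z(w)$ and wraps it around the circle with length $\beta>1$, so (v) follows from~(iii).
\end{proof}

\section{Optimal words}\label{s:opt}
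Let $\iota_1,\dots,\iota_q$ be non-real embeddings of~$K$, no two of them equal or complex conjugate.
A \emph{weight} is an injective map $\theta:K\to\R$ of the form
\[
\theta(x)=\operatorname{Re}\sum_{s=1}^qc_s\,\iota_s(x),\qquad c_s\in\mathbb C.
\]
Injectivity holds for almost all $(c_1,\dots,c_q)$.

Distinct conjugates of $\lambda$ have distinct $p$-th powers, as one sees by mapping one of them to~$\lambda$ with a Galois automorphism.
In particular, no $\iota_s(\lambda)^p$ is real.
For $\xi\in K\setminus\{0\}$ and $p\ge1$, the dominant part of $\theta(\lambda^{\pm pn}\xi)$ is therefore a geometric sequence times a nonzero trigonometric polynomial in~$n$ with mean zero.
Consequently,
\begin{equation}\label{e:osc}
\sup_{n\ge0}\theta(\lambda^{pn}\xi)>0\qquad\text{and}\qquad\sup_{n\ge0}\theta(\lambda^{-pn}\xi)=\infty.
\end{equation}

The \emph{value} of a word $u$ is $\Theta(u)=\theta(f_u(0))$.
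We say that a digit has \emph{depth}~$j$ if it is followed by $j$ digits; it enters $\Theta(u)$ with the coefficient $\theta_j=\theta(\lambda^j)$.
These coefficients decrease exponentially.
We write $u^{(j)}$ for $u$ without its last $j$ digits.

An admissible word $u$ is \emph{$\varepsilon$-optimal} if $\Theta(u')\le\Theta(u)+\varepsilon$ for all words $u'$ of the same length with $J(u')\supseteq J(u)$.
A statement holds for \emph{nearly optimal} words if there is an $\varepsilon>0$ such that it holds for all sufficiently long $\varepsilon$-optimal words.

\begin{lemma}\label{l:aper}
Let $\theta$ be a weight, $\mathbf s$ an eventually periodic sequence of digits, and $j\ge0$.
There is an $N$ such that, for nearly optimal~$u$, the suffix of length $N$ of $u^{(j)}$ is not a factor of~$\mathbf s$.
In particular, the critical suffix of $u^{(j)}$ has bounded length.
\end{lemma}

\begin{proof}
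By~\eqref{e:mono}, $u^{(j)}$ is $\varepsilon$-optimal for the weight $\theta(\lambda^j\,\cdot)$ if $u$ is $\varepsilon$-optimal for~$\theta$. We may thus assume that $j=0$.
A long factor of $\mathbf s$ ends with a high power of one of the finitely many rotations $v$ of its period.
Let $\xi\in K$ be the fixed point of~$f_v$.
For a full word~$w$, the fixed point $\xi'$ of $f_w$ lies in $\overline{Z(w)}$, so Lemma~\ref{l:full} provides a full word $w$ with $\xi'\ne\xi$.
By~\eqref{e:osc}, we have $\Delta:=\theta(\lambda^{n|v|}(\xi'-\xi))>0$ for some~$n$.

If $u$ ends with a very high power of~$v$, then $\Theta(u)$ is close to~$\theta(\xi)$.
Replace everything before the final $v^n$ by a suffix of a power of~$w$, which is full.
The follower does not decrease, and the new value is close to $\theta(\xi)+\Delta$.
Hence $u$ is not $\Delta/2$-optimal.
\end{proof}

We call a weight \emph{synchronizing} if there is a $j_0$ such that any two nearly optimal words $u,u'$ of the same length satisfy $J(u^{(j)})=J(u'^{(j)})$ for some $j\le j_0$.
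The next proposition is the key to both theorems.

\begin{proposition}\label{p:crit}
If there is a synchronizing weight, then $\beta$ has Property~($-$C).
\end{proposition}

\begin{proof}
Suppose that ($-$C) fails, and use the notation of Proposition~\ref{p:rel}.
Fix a full word $w$ with $\overline{Z(w)}\subset(x_1,x_1+L)$.
Fix a large integer~$l$, and set $\psi(t)=-\theta(\lambda^lt)$.
Then take $n$ as in~(v), sufficiently large in terms of~$l$.
Among the finitely many pairs $(a,t)$ with $t\in[0,L]$ and $\mu_n(x_a+t)\ne0$, consider one with maximal $\psi(t)$, and set $y=x_a+t$.

We first show that $|y-y_0|>R\beta^{-n}$ for each of the finitely many $y_0\in(0,1)$ with $T^iy_0=1$ for some $i\le l$.
Take $i$ minimal, so that $T^i$ is continuous near~$y_0$, and let $p$ be a period in~(iv).
For $k\ge1$, the point $y_k=f_w^{-1}(x_*-\lambda^{-k}x_*)$ lies in $Z(w)$, and its orbit reaches $1$ for the first time after $|w|+k$ steps.
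By~\eqref{e:osc}, we can choose $k$, independently of~$n$ and~$a$, such that
\[
|w|+k\equiv i \pmod p\qquad\text{and}\qquad\psi(y_k-x_1)>\psi(y_0-x_a).
\]
If $y=y_0+\lambda^{-n}v$ with $|v|\le R$, then (iii) and (iv) give $\mu_n(y_k+\lambda^{-n}v)=\pm\mu_n(y)\ne0$.
This contradicts the maximality of~$\psi(t)$.

Hence $[y-R\beta^{-n},y+R\beta^{-n}]\subset Z(u)$ for a word $u$ of length~$l$.
If $|\tilde u|=l$ and $J(\tilde u)\supseteq J(u)$, then $\tilde y=f_{\tilde u}^{-1}(f_u(y))$ satisfies, by~(iii),
\begin{equation}\label{e:move}
\tilde y\in Z(\tilde u),\qquad\mu_n(\tilde y)=\mu_n(y)\neq0,\qquad\psi(\tilde y)-\psi(y)=\Theta(\tilde u)-\Theta(u).
\end{equation}
Replace the first $|w|$ digits of $\tilde u$ by~$w$.
This does not decrease the follower, moves $\tilde y$ into $(x_1,x_1+L)$, and changes the value by $o(1)$ as $l\to\infty$.
Since $\psi(x_1)$ and $\psi(x_a)$ are $o(1)$ as well, maximality shows that $u$ is $\varepsilon_l$-optimal, with $\varepsilon_l\to0$ independent of~$n$.

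Apply Lemma~\ref{l:aper} to the one-sided itineraries of $x_a$ and $x_a+L$.
For large~$l$, it shows that these two points are not in the closure of $Z(u^{(j)})$ for $j\le j_0$, thus
\begin{equation}\label{e:inside}
Z(u^{(j)})\subset(x_a,x_a+L)\qquad(0\le j\le j_0).
\end{equation}
In particular, (ii) applies to~$t$, and $\mu_n(x_{a'}+t)\ne0$ for some $a'\ne a$.
The pair $(a',t)$ is also maximal, so the preceding arguments apply to it and give a word~$u'$.

As $\theta$ is synchronizing, the words $v=u^{(j)}$ and $v'=u'^{(j)}$ have the same follower for some $j\le j_0$.
Exchange these prefixes in $u$ and~$u'$.
By \eqref{e:move} and~\eqref{e:inside}, both $(a',t+\delta)$ and $(a,t-\delta)$ are among the pairs considered above, where
\[
\delta=x_a-x_{a'}+\lambda^{j-l}\big(f_v(0)-f_{v'}(0)\big).
\]
Maximality gives $\psi(\delta)=0$, hence $\delta=0$.
This means that $T^{l-j}(x_a+t')=T^{l-j}(x_{a'}+t')$ for all $t'$ near~$t$, contradicting~(i).
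\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:digits}]
Set $k_i=d_i+1$.
Then $k_1$ is the largest digit, and the digits $k_2\pm2$ and $k_3\pm1$ are full.
We have $T1\in B_{k_2}$, since $k_3\neq k_1$.
By induction, the follower of an admissible word without the factor $k_1k_2k_3$ is $(T1,1)$ if the word ends with~$k_1$, it is $(0,T^21)$ if the word ends with $k_1k_2$, and it is $(0,1)$ otherwise.

Let $\iota$ be a non-real embedding and $\gamma=\iota(\lambda)$.
Take a weight $\theta=\operatorname{Re}(c\,\iota)$ with $c$ so close to $-1$ that $\theta_0<-|\theta_1|$.
From $\theta_{j+2}=2\operatorname{Re}(\gamma)\,\theta_{j+1}-|\gamma|^2\theta_j$, we get
\[
\Delta_j:=2|\theta_{j+1}|+|\theta_j|-|\theta_{j+2}|>0\qquad(j\ge0).
\]

In an admissible word, replace the first occurrence of $k_1k_2k_3$ by $(k_1-1)(k_2\pm2)(k_3\pm1)$.
The follower before this occurrence contains $B_{k_1-1}$, so the new prefix ending there is full.
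By~\eqref{e:mono}, the follower of the whole word does not decrease.
With suitable signs, the value increases by at least $\Delta_j$, where $j$ is the depth of the replaced digit~$k_3$.
Repeating this, we reach a word without the factor $k_1k_2k_3$.
If the original word has an occurrence among its last $N$ digits, then some step has $j<N$.
Hence, for each~$N$, nearly optimal words have no such occurrence.

By Lemma~\ref{l:aper} and~\eqref{e:crit}, the above description of followers applies to $u$, $u^{(1)}$ and $u^{(2)}$ for nearly optimal~$u$.
A final digit $k_1$ could be replaced by $k_1-1$, increasing the value by~$|\theta_0|$.
A final $k_1k_2$ could be replaced by $(k_1-1)(k_2-1)$, increasing it by at least $|\theta_0|-|\theta_1|$.
Both replacements give full words.
Therefore nearly optimal words are full, and $\theta$ is synchronizing.
\end{proof}

\section{Convergent sequences of bases}\label{s:conv}
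Throughout this section, $\beta$ runs through a strictly monotone sequence of Pisot numbers converging to $b>\frac{1+\sqrt5}{2}$, with $\beta<b$ if $b\in\{2,3\}$.
To prove Theorem~\ref{t:main}, it suffices to show that $\beta$ has Property~($-$C) when it is close to~$b$.
We may assume that the set of digits is the same for all~$\beta$.

We use two classical results.
The set of Pisot numbers is closed~\cite{Sal}, so $b$ is a Pisot number.
By Bilu's theorem~\cite{Bil}, the conjugates of distinct algebraic numbers whose Weil heights tend to zero become equidistributed on the unit circle.
The degree of $\beta$ tends to infinity, and the height of $\lambda$ is $\log\beta/\deg\beta$.
Hence, for each $\omega\in(0,\pi)$, there are embeddings $\iota$ with $\iota(\lambda)\to e^{\mathrm i\omega}$.

Let $O$ be the finite set consisting of $0$ and of the orbit of $1$ in base~$b$.
A word $u_1\cdots u_n$ is an \emph{$O$-word} if there are $o_0,\dots,o_n\in O$ with $o_i=u_i-b\,o_{i-1}$ for $1\le i\le n$.
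Put $k_*=\lceil b\rceil$.

\begin{lemma}\label{l:avg}
There are $\rho_1\le\rho_2$ with $\rho_2-\rho_1<k_*-1$ such that the digit sum of every $O$-word of length $n$ lies between $\rho_1n-C$ and $\rho_2n+C$, for a constant~$C$.
If $\frac1{b+1}\notin O$, then $\rho_1>1$.
\end{lemma}

\begin{proof}
The point $o_{i-1}$ determines $u_i$ and~$o_i$, unless $b\,o_{i-1}$ is a positive integer.
If $1$ is not periodic in base~$b$, then this exception does not occur, and $\rho_1=\rho_2$ is the mean digit along the cycle in~$O$.
This mean is $1$ only if the cycle is the fixed point~$\frac1{b+1}$.

Suppose that $1$ has minimal period~$p$, and let $\Sigma\le p$ be the sum of its orbit.
The only choice is at the last point of the orbit, from which one returns to $1$ either directly or through~$0$.
As $u_i=o_i+b\,o_{i-1}$, we can take $\rho_1=\frac{(b+1)\Sigma}{p+1}$ and $\rho_2=\frac{(b+1)\Sigma}{p}$.
Then $\rho_2-\rho_1\le\frac{b+1}{p+1}$, and $\rho_1>1$ because a digit leaving $1$ is at least~$b$.
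If $p\ge2$, then $b$ is not an integer and $\frac{b+1}3<\lfloor b\rfloor=k_*-1$.
If $p=1$, then $b$ is an integer, and $\frac{b+1}2<b-1$ for $b\ge4$.
For $b\in\{2,3\}$, we have $\beta<b$, so the direct return would need the unavailable digit $b+1$, and we can take $\rho_2=\rho_1$.
\end{proof}

Choose $\eta>0$ smaller than a third of all distances between distinct points of~$O$.
We also require that the $\eta$-neighbourhood of the fixed point $\frac{k_*}{\beta+1}$ lie in $B_{k_*}$ for $\beta$ close to~$b$.
Call an interval \emph{long} if its length is at least~$\eta$.
Then $J(k_*^n)$ is long for all~$n$.
Let $M$ be given by Lemma~\ref{l:full}.
Every word with a long follower becomes full when we append a suitable word of length~$M$, which we call a \emph{connector}.

Fix an integer $h$ and let $\beta\to b$.
If $o\in O$, $k$ is a digit and $k-bo\in[0,1]$, then $k-bo\in O$.
By induction on the length, this has the following consequences for $\beta$ close to~$b$.
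\begin{enumerate}
\item[(a)] The prefix of length $h$ of $\mathbf c$ is an $O$-word.
\item[(b)] For admissible $v$ with $|v|\le h$, the endpoints of $J(v)$ are within $o(1)$ of~$O$.
Thus $J(v)$ is either long or \emph{tiny}, i.e., within $o(1)$ of a single point of~$O$.
\item[(c)] If the followers of $u,\ uv_1,\ \dots,\ uv_1\cdots v_n$ are all tiny, then $v_1\cdots v_n$ is an $O$-word.
\end{enumerate}

The next lemma shows that $O$-words can be improved when the coefficients vary slowly.
We write $t^\pm=\max(\pm t,0)$.

\begin{lemma}\label{l:repl}
There is a constant $C$, independent of $\beta$ and $\omega$, with the following property for small $\omega>0$.
Let $J(u)$ be long, and let $v$ be a word of length $n\ge\omega^{-1/2}$ which, apart from at most its first digit, is a concatenation of at most two $O$-words.
Let $t_1,\dots,t_n\in[-1,1]$ with $|t_{i+1}-t_i|\le\omega$.
Then there is a word $v'$ of length $n$ such that $uv'$ is full and
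\begin{equation}\label{e:gain}
\sum_it_i(v'_i-v_i)\ge(\rho_1-1)\sum_it_i^-+(k_*-\rho_2)\sum_it_i^+-C\big(n\omega^{1/2}+\omega^{-1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Cut the positions into blocks of length $M'=\lceil\omega^{-1/2}\rceil>M$.
Fill the first block of $v'$ with a connector followed by ones, and the incomplete last block with ones.
Fill any other block with $1^{M'}$ if its first $t_i$ is negative, and otherwise with $k_*^{M'-M}$ followed by a connector.
Then $uv'$ is full.

On a block, replacing all $t_i$ by the first one changes the sums in \eqref{e:gain} by $O(M'^2\omega)=O(1)$.
By Lemma~\ref{l:avg}, each block therefore satisfies the required inequality with an error $O(1)$.
The exceptions are the first block, the last block and the block containing the junction of the two $O$-words, where the error is $O(M')$.
\end{proof}

\begin{lemma}\label{l:clean}
For every $q\ge1$ and every sufficiently small $\omega>0$, there is an $h$ with the following property.
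Let $\iota_1,\dots,\iota_q$ be embeddings with $\iota_s(\lambda)\to e^{\mathrm is\omega/q}$, let $\beta$ be close to~$b$, and let $\theta$ be any weight formed with these embeddings.
Then, for each~$N$, nearly optimal words $u$ contain no $O$-word of length $h$ among their last $N$ digits.
Moreover, for $j\le N$, the critical suffix of $u^{(j)}$ is an $O$-word of length less than~$h$.
\end{lemma}

\begin{proof}
Let $t_i=\operatorname{Re}\sum_sa_se^{\mathrm i(n-i)s\omega/q}$, $1\le i\le n$, with $\sum_s|a_s|=1$.
Then $|t_i|\le1$ and $|t_{i+1}-t_i|\le\omega$.
Summing geometric series, we get
\[
\sum_it_i=O_{q,\omega}(1),\qquad\sum_i|t_i|\ge\sum_it_i^2\ge\frac n{2q}-O_{q,\omega}(1).
\]
With $g=k_*-1-(\rho_2-\rho_1)>0$, the right-hand side of \eqref{e:gain} is thus at least
\[
n\Big(\frac g{4q}-C\omega^{1/2}\Big)-O_{q,\omega}(1).
\]
For small~$\omega$, we can choose $h\ge\omega^{-1/2}$ such that this is at least $2$ for all $n\ge h$.

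Let $u$ be admissible, and let $u_{i+1}\cdots u_{i+h}$ be its first factor of length $h$ that is an $O$-word.
By (a), (b) and~\eqref{e:crit}, the prefixes of length at most $i$ have long or tiny followers.
Let $i'\le i$ be maximal such that $J(u_1\cdots u_{i'})$ is long.
By~(c), $u_{i'+2}\cdots u_i$ is an $O$-word, and its length is less than~$h$.
Hence Lemma~\ref{l:repl} applies to $v=u_{i'+1}\cdots u_{i+h}$, whose length $n$ is in $[h,2h]$.

Let $j$ be the depth of $u_{i+h}$, and set $\Delta_j=\sum_s|c_s\,\iota_s(\lambda)^j|>0$.
The coefficients of the digits of $v$ are $\Delta_j(t_1+o(1)),\dots,\Delta_j(t_n+o(1))$ as $\beta\to b$, with $t_1,\dots,t_n$ of the above form, uniformly in $j$ and~$\theta$.
Replacing $v$ by $v'$ therefore increases the value by at least~$\Delta_j$, and it does not decrease the follower of~$u$.

Repeating this, we reach a word containing no $O$-word of length~$h$.
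If $u$ contains one among its last $N$ digits, then some step has $j<N$.
This proves the first assertion.
The second one follows from the first one (with a larger~$N$), Lemma~\ref{l:aper} and~(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:crit}, it is sufficient to find a synchronizing weight for $\beta$ close to~$b$.
We distinguish two cases.

\medskip\noindent
1. $\frac1{b+1}\in O$.
Then $b$ is not an integer, $k_*$ is the largest digit, and the orbit of $1$ in base $b$ contains no point $k/b$ with $k\in\Z$.
Every prefix of $\mathbf c$ of bounded length is therefore admissible in base~$b$, and its follower converges to a nonempty interval with endpoints in~$O$.
Hence these followers are long.

Let $M_0=\#O$.
The word $w=1^{M_0}k_*$ is not an $O$-word, because every sequence $o_0,o_1,\dots$ has reached the fixed point after $M_0$ steps.
Set $N=2M+M_0+1$, and apply Lemma~\ref{l:clean} with $2q\ge N$.
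The $2q$ numbers $\iota_s(\lambda)$, $\overline{\iota_s(\lambda)}$ are distinct, so the values $\theta_0,\dots,\theta_{N-1}$ can be prescribed by the Vandermonde determinant.
After an arbitrarily small perturbation, we obtain a weight with
\[
(\theta_{N-1},\dots,\theta_0)\approx(\underbrace{0,\dots,0}_{M},\underbrace{-1,\dots,-1}_{M_0},1,\underbrace{0,\dots,0}_{M}).
\]

Let $u$ be nearly optimal.
As $J(u^{(N)})$ is long, we can replace the last $N$ digits of $u$ by a connector, the word $w$ and another connector, and we get a full word.
If $u^{(M)}$ did not end with~$w$, this would increase the value by more than~$\frac12$.
Thus $u^{(M)}$ ends with~$w$.
Its critical suffix is an $O$-word starting with~$k_*$, hence it is the single digit~$k_*$.
We get $J(u^{(M)})=J(k_*)$, and $\theta$ is synchronizing.

\medskip\noindent
2. $\frac1{b+1}\notin O$.
Set $g_-=\rho_1-1>0$ and $g_+=\min(k_*-\rho_2,\,g_-)$.
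Then $g_-+g_+>0$ by Lemma~\ref{l:avg}.
We choose first a small $\kappa>0$, then a small $\omega>0$, and set $P=\pi/\omega$, $j_1=\lceil2\kappa P\rceil$.
Apply Lemma~\ref{l:clean} with $q=1$, and take weights close to $-\operatorname{Im}\iota_1$, so that
\[
\theta_j=-\sin(j\omega)+o(1)\qquad(0\le j\le P+2h)
\]
as $\beta\to b$.
Let $u$ be nearly optimal.

We claim that $J(u^{(j)})$ is long for some $j\in[j_1,P/2]$.
Otherwise, let $j_2>P/2$ be minimal such that $J(u^{(j_2)})$ is long.
By (c) and Lemma~\ref{l:clean}, we have $n:=j_2-j_1\le h$, and Lemma~\ref{l:repl} applies to the digits of depths $j_2-1,\dots,j_1$.
We take for $t_1,\dots,t_n$ the corresponding numbers $-\sin(j\omega)$.
Since $n\ge P/4$, we have $\sum|t_i|\ge n/10$.
Since $\sum_{0\le j<j_2}\sin(j\omega)\ge-1$, we also have $\sum t_i\le1+j_1^2\omega=O(\kappa^2n)$.
The right-hand side of \eqref{e:gain} is therefore at least
\[
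\frac{g_-+g_+}2\sum_i|t_i|-\frac{g_--g_+}2\sum_it_i-O(n\omega^{1/2})\ \ge\ n\Big(\frac{g_-+g_+}{20}-O(\kappa^2+\omega^{1/2})\Big).
\]
This exceeds $2$ for small $\kappa$ and~$\omega$.
The replacement then increases $\Theta(u)$ by at least~$1$, which proves the claim.

With $j$ as in the claim, replace the last $j$ digits of $u$ by a connector followed by ones.
The resulting word is full.
Denoting by $u[i]$ the digit of depth $i$ in~$u$, near optimality gives
\[
\sum_{0\le i<j}(u[i]-1)\sin(i\omega)\le Mk_*+1.
\]
All terms are nonnegative, and $\sin(i\omega)\ge\kappa$ for $\kappa P\le i<2\kappa P$.
Hence at most $(Mk_*+1)/\kappa$ digits with depth in this range differ from~$1$.

As $\rho_1>1$, there is an $M_0$, independent of~$\omega$, such that $1^{M_0}$ is not an $O$-word.
If $P$ is large enough, any two nearly optimal words $u,u'$ of the same length thus have a common occurrence of $1^{M_0}$, ending at some depth $j'\le2\kappa P$.
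A nonempty critical suffix of $u^{(j')}$ or $u'^{(j')}$ would start with a digit larger than~$1$, so it would be an $O$-word containing~$1^{M_0}$.
Therefore both words are full by~\eqref{e:crit}, and $\theta$ is synchronizing.
\end{proof}

\end{document}
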